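\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\gkdim}{GKdim}
\DeclareMathOperator{\id}{id}
\newcommand{\rD}{\overline{\Delta}}

\begin{document}

\title{The structure of connected graded Hopf algebras without Lyndon words}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Li and Zhou proved that, in characteristic zero, a connected graded Hopf algebra has a two-sided PBW basis over each of its graded Hopf subalgebras, with generators that are triangular for both the coproduct and the commutator. We give a short and self-contained proof of their theorem, with no finiteness assumption. The generators are chosen degree by degree inside the Hopf algebra, by inserting in front of each generator its commutators with earlier elements and deleting whatever is redundant. The ordered monomials are then shown to be independent by differentiation. Free algebras, Lyndon words and Gr\"obner bases are not needed.
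\end{abstract}

\maketitle

\section*{Introduction}

In what follows $k$ is a field of characteristic zero, over which all algebras and tensor products are taken. Gradings are indexed by the nonnegative integers, and homogeneous components may have infinite dimension.

A graded Hopf algebra $H=\bigoplus_{n\geq 0}H_n$ is \emph{connected} when $H_0=k$. If it is commutative or cocommutative, the classical structure theorems \cite{MM} identify it with a polynomial algebra or an enveloping algebra, so it has a basis of ordered monomials. Zhou, Shen and Lu \cite[Theorem A]{ZSL} found such a basis for every $H$, with good control of the coproducts and commutators of the generators. Li and Zhou \cite[Theorem A]{LZ} then replaced the base field by an arbitrary graded Hopf subalgebra. Our purpose is to give a simpler proof of their result, which reads as follows.

\begin{maintheorem}[Theorem \ref{Hopf-PBW}]\label{main-A}
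Suppose that $K$ is a graded Hopf subalgebra of a connected graded Hopf algebra $H$. One can choose a totally ordered set $\Gamma$ and homogeneous elements $z_\gamma\in H$ $(\gamma\in\Gamma)$ of positive degree with the properties below, in which $H^{<\gamma}$ denotes the subalgebra generated by $K$ and all $z_\delta$ with $\delta<\gamma$.
\begin{enumerate}
\item $\Delta(z_\gamma)\in 1\otimes z_\gamma+z_\gamma\otimes 1+(H^{<\gamma}_+\otimes H^{<\gamma}_+)_{\deg(z_\gamma)}$ for all $\gamma\in\Gamma$.
\item $[z_\gamma,H^{<\gamma}]\subseteq H^{<\gamma}$ for all $\gamma\in\Gamma$.
\item The products $z_{\gamma_1}\cdots z_{\gamma_r}$ with $r\geq0$ and $\gamma_1\leq\cdots\leq\gamma_r$ form a homogeneous basis of $H$ both as a left and as a right $K$-module.
\item $\gkdim H=\gkdim K+\#(\Gamma)$.
\end{enumerate}
\end{maintheorem}

Here $\gkdim$ is the Gelfand--Kirillov (GK) dimension, and $\#(\Gamma)=\infty$ if $\Gamma$ is infinite. In finite GK dimension the theorem yields iterated Hopf Ore extensions in the sense of \cite{BOZZ}. This is \cite[Theorem B]{LZ}.

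\begin{maintheorem}[Theorem \ref{Hopf-Ore}]\label{main-B}
If moreover $\gkdim H=d<\infty$ and $\gkdim K=e$, then $H$ is obtained from $K$ by $d-e$ successive graded Hopf Ore extensions of derivation type.
\end{maintheorem}

The earlier proofs known to us all follow Kharchenko's method \cite{Kh}. One presents $H$ as a quotient of a free algebra and takes as generators the standard bracketings of the Lyndon words that are irreducible modulo the relations. The proof in \cite{LZ} rests on the main technical result of \cite{ZSL}, namely Proposition 2.4 there, and compares the irreducible Lyndon words of $H$ and $K$. Zhou \cite{Zh} extended the method to coideal subalgebras, to braidings given by bicharacters and to arbitrary characteristic. The recent papers \cite{YZ1,YZ2} also take their PBW generators for connected graded Hopf algebras from this construction.

Our proof stays inside $H$ and uses two observations. Let $C$ be a graded Hopf subalgebra, and let $z\notin C$ be a homogeneous element whose reduced coproduct lies in $C\otimes C$. First, if $[z,C]$ is contained in $C$ in degrees below $n$, then the elements of $[z,C]$ of degree $n$ again have reduced coproduct in $C\otimes C$ (Lemma \ref{commutator}). A failure of condition (2) in lowest degree can therefore be repaired, without harming condition (1), by inserting the offending commutators as new generators just before $z$. Doing so for $n=1,2,\ldots$ produces the whole family (Proposition \ref{construction}). Second, the algebra generated by $C$ and $z$ has a derivation that kills $C$ and sends $z$ to $1$ (Lemma \ref{derivation}). This gives the independence of the ordered monomials on both sides at once. No result from the literature is used in the proof.

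These ingredients have precedents. Passing from $C$ to its commutators with $z$ is the idea of Lazard elimination for free Lie algebras \cite{Re}, and the coproduct of a commutator is expanded, for bracketed Lyndon words, in the proof of \cite[Proposition 2.3]{ZSL}. Adjoining one generator at a time and differentiating by means of the coproduct are classical devices for commutative Hopf algebras; see \cite[Section 7]{MM} and \cite[Chapter 11]{Wa}. That coassociativity can be dispensed with was noticed in \cite{ZSL,LZ}. What we add is the insertion procedure, which replaces all of the combinatorics of words.

There are three sections. Section 1 contains two elementary facts about ordered monomials. Section 2 constructs the generators, in the generality of \cite[Theorem 2.2]{LZ}. Section 3 deduces Theorems \ref{main-A} and \ref{main-B}, and shows that the same proof applies to one-sided coideal subalgebras.

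\section{Preliminaries}

This section fixes notation and records two lemmas that involve no coproduct.

For a graded vector space $V$ we put $V_+=\bigoplus_{i>0}V_i$ and $V_{<n}=\bigoplus_{i<n}V_i$, and we define $V_{\leq n}$ likewise. We write $[a,b]=ab-ba$. Throughout the section, $A$ is a graded algebra which is connected, meaning $A_0=k$, and $B$ is a graded subalgebra.

An \emph{ordered family} in $A$ is a family $(z_\gamma)_{\gamma\in\Gamma}$ of nonzero homogeneous elements of positive degree, indexed by a totally ordered set. Its \emph{ordered monomials} are the products $z_{\gamma_1}\cdots z_{\gamma_r}$, indexed by the sequences $\gamma_1\leq\cdots\leq\gamma_r$ with $r\geq0$. We put
\[
\Gamma_n=\{\gamma\in\Gamma\mid \deg(z_\gamma)\leq n\}.
\]
Let $A^{<\gamma}$ (resp. $A^{\leq\gamma}$) be the graded subalgebra generated by $B$ and the $z_\delta$ with $\delta<\gamma$ (resp. $\delta\leq\gamma$). We treat $\infty$ as a symbol larger than every index, so that $A^{<\infty}$ is generated by $B$ and the whole family. To write an element of $(A^{<\gamma})_{\leq n}$, one needs only $B$ and finitely many $z_\delta$ with $\delta<\gamma$ and $\delta\in\Gamma_n$.

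\begin{lemma}\label{spanning}
Suppose that $A^{<\infty}=A$, that $[z_\gamma,A^{<\gamma}]\subseteq A^{<\gamma}$ for all $\gamma\in\Gamma$, and that every $\Gamma_n$ is well ordered. Then the ordered monomials span $A$ as a left and as a right $B$-module.
\end{lemma}

\begin{proof}
Fix $n$. Each element of $A_{\leq n}$ lies in $B$ or in $A^{\leq\gamma}$ for some $\gamma\in\Gamma_n$. We show by induction on $\gamma\in\Gamma_n$ that every homogeneous $a\in A^{\leq\gamma}$ of degree at most $n$ is a right $B$-linear combination of ordered monomials in indices $\leq\gamma$.

Put $z=z_\gamma$, $C=A^{<\gamma}$ and $F_m=\sum_{i=0}^m Cz^i$, with $F_{-1}=0$. From $[z,C]\subseteq C$ we get $zF_{m-1}\subseteq F_m$, and hence
\begin{equation}\label{straighten}
A^{\leq\gamma}=\bigcup_{m\geq0}F_m,\qquad z^mc-cz^m\in F_{m-1}\quad(c\in C).
\end{equation}
Let $a\in F_m$, say $a\in cz^m+F_{m-1}$ with $c\in C$ homogeneous of degree $\deg(a)-m\deg(z)$. The element $c$ lies in $B$, or in $A^{\leq\delta}$ for some $\delta<\gamma$ in $\Gamma_n$. So $c=\sum_v vb_v$, where the $v$ are ordered monomials in indices $<\gamma$, the $b_v$ belong to $B$, and all terms are homogeneous of the degree of $c$. Each $vz^m$ is an ordered monomial, and by \eqref{straighten}
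\[
a-\sum_v vz^mb_v\in (F_{m-1})_{\deg(a)}.
\]
Induction on $m$ finishes the argument. For the left module, write $c=\sum_v b_vv$ and subtract $\sum_v b_vvz^m$ instead.
\end{proof}

By definition, $\gkdim A$ is the supremum of $\limsup_{n\to\infty}\log_n\dim V^n$ over the finite-dimensional subspaces $V\subseteq A$ containing $1$. The following count is known (see \cite[Lemma 2.2]{YZ1}), and we give a direct proof.

\begin{lemma}\label{growth}
If the ordered monomials of an ordered family $(z_\gamma)_{\gamma\in\Gamma}$ form a $k$-basis of $A$, then $\gkdim A=\#(\Gamma)$.
\end{lemma}

\begin{proof}
If $V$ is spanned by $1$ and $r$ members of the family, then $V^n$ contains $\binom{n+r}{r}$ ordered monomials. Hence $\gkdim A\geq\#(\Gamma)$. Conversely, let $\#(\Gamma)=r<\infty$. Any finite-dimensional $V$ lies in some $A_{\leq d}$, and then $\dim V^n\leq\dim A_{\leq dn}\leq(dn+1)^r$.
\end{proof}

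\section{Generators for algebras with a pseudo-comultiplication}

Neither coassociativity nor the antipode enters the construction, so we adopt the setting of \cite[Definition 2.1]{LZ}.

\begin{definition}
A \emph{pseudo-comultiplication} on a connected graded algebra $A$ is a graded algebra map $\Delta:A\to A\otimes A$ for which
\[
\rD(a):=\Delta(a)-1\otimes a-a\otimes 1\in A_+\otimes A_+\qquad(a\in A_+).
\]
We call a graded subspace $D\subseteq A$ \emph{stable} if $1\in D$ and $\Delta(D)\subseteq D\otimes D$.
\end{definition}

We fix such a pair $(A,\Delta)$ for the rest of the section. The projection $\varepsilon:A\to A_0=k$ satisfies $(\id\otimes\varepsilon)\Delta=\id$. For a stable subspace $D$ and $n\geq1$, comparing degrees gives
\begin{equation}\label{lower}
\rD(D_n)\subseteq D_{<n}\otimes D_{<n}.
\end{equation}
Our goal is the following statement, which is \cite[Theorem 2.2]{LZ}.

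\begin{theorem}\label{algebra-PBW}
For every stable subalgebra $B$ of $A$, there is an ordered family $(z_\gamma)_{\gamma\in\Gamma}$ in $A$ such that
\begin{enumerate}
\item $\rD(z_\gamma)\in(A^{<\gamma}_+\otimes A^{<\gamma}_+)_{\deg(z_\gamma)}$ for all $\gamma\in\Gamma$;
\item $[z_\gamma,A^{<\gamma}]\subseteq A^{<\gamma}$ for all $\gamma\in\Gamma$;
\item the ordered monomials form a basis of $A$ both as a left and as a right $B$-module;
\item $\gkdim A=\gkdim B+\#(\Gamma)$.
\end{enumerate}
\end{theorem}

We prove it at the end of the section, starting from the two observations of the introduction.

\begin{lemma}\label{commutator}
Let $C$ be a stable subalgebra, let $z\in A_+$ be homogeneous with $\rD(z)\in C\otimes C$, and let $n\geq1$. If $[z,C]_{<n}\subseteq C$, then $\rD([z,C]_n)\subseteq C\otimes C$.
\end{lemma}

\begin{proof}
For $c\in C$ with $\Delta(c)=\sum c'\otimes c''\in C\otimes C$, we have
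\[
\Delta([z,c])=\sum[z,c']\otimes c''+\sum c'\otimes[z,c'']+[\rD(z),\Delta(c)],
\]
and the last term lies in $C\otimes C$. So the graded subspace $D=C+[z,C]$ is stable. Since $D_{<n}\subseteq C$, the claim follows from \eqref{lower}.
\end{proof}

\begin{lemma}\label{derivation}
Let $C$ be a stable subalgebra, and let $z\notin C$ be homogeneous with $\rD(z)\in C\otimes C$. Then the subalgebra $E$ generated by $C$ and $z$ has a derivation $\partial$ with $\partial(C)=0$ and $\partial(z)=1$.
\end{lemma}

\begin{proof}
Let $n=\deg(z)$. The subalgebra $E$ is stable, $E_{<n}=C_{<n}$ and $E_n=C_n\oplus kz$. Let $\varphi:E\to k$ be the linear form that sends $z$ to $1$ and vanishes on $C_n$ and on all $E_i$ with $i\neq n$. Then $\varphi(C)=0$. Also $\varphi(E_+E_+)=0$, because $(E_+E_+)_n\subseteq C$. Therefore
\[
\varphi(ab)=\varphi(a)\varepsilon(b)+\varepsilon(a)\varphi(b)\qquad(a,b\in E).
\]
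Put $\partial=(\id\otimes\varphi)\Delta|_E$. Then $\partial(ab)=\sum a'b'\varphi(a''b'')=\partial(a)b+a\partial(b)$. As $\id\otimes\varphi$ kills $\Delta(C)$, $\rD(z)$ and $z\otimes 1$, we get $\partial(C)=0$ and $\partial(z)=1$.
\end{proof}

The next result is the heart of the proof.

\begin{proposition}\label{construction}
For every stable subalgebra $B$ of $A$, there is an ordered family $(z_\gamma)_{\gamma\in\Gamma}$ in $A$ such that every $\Gamma_n$ is well ordered and
\begin{enumerate}
\item[(a)] $\rD(z_\gamma)\in A^{<\gamma}\otimes A^{<\gamma}$ for all $\gamma\in\Gamma$;
\item[(b)] $z_\gamma\notin A^{<\gamma}$ for all $\gamma\in\Gamma$;
\item[(c)] $[z_\gamma,A^{<\gamma}]\subseteq A^{<\gamma}$ for all $\gamma\in\Gamma$, and $A^{<\infty}=A$.
\end{enumerate}
\end{proposition}

Observe that for any ordered family satisfying (a), the subalgebras $A^{<\gamma}$ and $A^{\leq\gamma}$ are stable, as one sees by applying $\Delta$ to their generators.

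\begin{proof}
For any ordered family, put $V^\gamma=[z_\gamma,A^{<\gamma}]$ and $V^\infty=A$. These are graded subspaces, and (c) says that for every $n$
\begin{equation}
(V^\gamma)_{\leq n}\subseteq A^{<\gamma}\quad\text{for every index $\gamma$ and for $\gamma=\infty$}.\tag{c$_n$}
\end{equation}
Since all members of a family have positive degree, the following holds.
\begin{itemize}
\item[($*$)] Adding members of degree $\geq n$ to a family, in any positions, changes neither $(A^{<\gamma})_{<n}$ nor $(V^\gamma)_{\leq n}$, where $\gamma$ is an old index or $\infty$.
\end{itemize}
We construct families with well-ordered index sets $\Gamma_0\subseteq\Gamma_1\subseteq\cdots$, such that the $n$-th family satisfies (a), (b) and (c$_n$) and arises from the preceding one by adding members of degree $n$. Start with $\Gamma_0=\emptyset$.

Suppose that $\Gamma_{n-1}$ has been constructed. By (c$_{n-1}$),
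\begin{equation}\label{admissible}
\rD\big((V^\gamma)_n\big)\subseteq A^{<\gamma}\otimes A^{<\gamma}\qquad(\gamma\in\Gamma_{n-1}\cup\{\infty\}).
\end{equation}
Indeed, this follows from Lemma \ref{commutator} if $\gamma\neq\infty$, and from \eqref{lower} with $D=A$ if $\gamma=\infty$.

\emph{Insertion.} For each $\gamma\in\Gamma_{n-1}\cup\{\infty\}$, choose a well-ordered basis of $(V^\gamma)_n$ and insert it, with new indices, before $\gamma$ and after all old indices smaller than $\gamma$. The new index set is a well-ordered sum of well-ordered sets, so it is well ordered. The enlarged family satisfies (a) by \eqref{admissible}. It satisfies (c$_n$) at the old indices and at $\infty$, by (c$_{n-1}$), ($*$) and the choice of the inserted elements. It also satisfies (c$_n$) at each new index $\delta$, since $(V^\delta)_{\leq n}=[z_\delta,k]=0$.

\emph{Deletion.} Now remove, all at once, the indices $\delta$ with $z_\delta\in A^{<\delta}$. By (b) for $\Gamma_{n-1}$ and ($*$), no old index is removed. By induction along the well order, each removed member lies in the subalgebra generated by $B$ and the surviving members that precede it. So the removal does not change $A^{<\gamma}$ when $\gamma$ survives or $\gamma=\infty$. The surviving family therefore satisfies (a), (b) and (c$_n$), and we take its index set as $\Gamma_n$.

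Finally, let $\Gamma=\bigcup_n\Gamma_n$ with the induced total order; its indices of degree at most $n$ are exactly those in $\Gamma_n$. For $\gamma\in\Gamma_n\cup\{\infty\}$, the spaces $(A^{<\gamma})_{\leq n}$ and $(V^\gamma)_{\leq n}$ are the same for $\Gamma$ as for $\Gamma_n$, by ($*$). Hence the family indexed by $\Gamma$ satisfies (a), (b) and (c).
\end{proof}

\begin{remark}
To see the procedure at work, take $B=k$ and $A=k\langle x,y\rangle$, with $x$ and $y$ primitive of degree one. We may begin with the family $(y,x)$. The second step gives $(y,u,x)$, where $u=[x,y]$. The third inserts $[u,y]$ before $u$, the elements $[x,y^2]=uy+yu$ and $[x,u]$ before $x$, and a basis of $A_3$ at the end. After deletion there remains
\[
(\,y,\ [u,y],\ u,\ [x,u],\ x\,).
\]
Later steps continue the descending sequence $u,\ [u,y],\ [[u,y],y],\ldots$, so $\Gamma$ itself is not well ordered.
\end{remark}

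\begin{proof}[Proof of Theorem \ref{algebra-PBW}]
Take the family of Proposition \ref{construction}. Part (1) follows from (a), since $\rD(z_\gamma)$ also lies in $(A_+\otimes A_+)_{\deg(z_\gamma)}$. Part (2) is contained in (c). By Lemma \ref{spanning}, the ordered monomials span $A$ over $B$ on either side.

Suppose that they satisfy a nontrivial right $B$-linear relation, and choose one involving as few indices as possible. At least one index occurs; let $\gamma$ be the largest. The relation has the form
\[
\sum_{i=0}^m\sum_v v\,z_\gamma^i\,b_{v,i}=0,
\]
where the $v$ are distinct ordered monomials in indices $<\gamma$, the $b_{v,i}$ belong to $B$, and some $b_{v,m}$ is nonzero. By (a), (b) and Lemma \ref{derivation}, there is a derivation $\partial$ of $A^{\leq\gamma}$ with $\partial(A^{<\gamma})=0$ and $\partial(z_\gamma)=1$. Applying $\partial^m$ gives
\[
m!\sum_v v\,b_{v,m}=0.
\]
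As $k$ has characteristic zero, this is a nontrivial relation involving fewer indices, a contradiction. The same argument applies with the coefficients on the left. This proves Part (3).

For Part (4), note that $\Delta$ restricts to a pseudo-comultiplication on $B$. Part (3) for the pair $k\subseteq B$ gives an ordered family $(y_\lambda)_{\lambda\in\Lambda}$ whose ordered monomials form a $k$-basis of $B$. Place $\Lambda$ before $\Gamma$. By Part (3) for the left $B$-module $A$, the ordered monomials of the combined family form a $k$-basis of $A$. Two applications of Lemma \ref{growth} yield
\[
\gkdim A=\#(\Lambda)+\#(\Gamma)=\gkdim B+\#(\Gamma).\qedhere
\]
\end{proof}

\section{Applications to connected graded Hopf algebras}

From now on $H$ is a connected graded Hopf algebra. Its counit is the projection onto $H_0$, so the counit axiom shows that its coproduct is a pseudo-comultiplication. The stable subalgebras of $H$ are exactly its graded Hopf subalgebras. Indeed, if $a\in H_+$ and $\rD(a)=\sum a'\otimes a''$, then the antipode satisfies $S(a)=-a-\sum S(a')a''$, so it preserves any stable subalgebra by induction on the degree.

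\begin{theorem}\label{Hopf-PBW}
For every graded Hopf subalgebra $K$ of $H$, there is an ordered family $(z_\gamma)_{\gamma\in\Gamma}$ in $H$ with properties {\rm(1)--(4)} of Theorem \ref{main-A}.
\end{theorem}

\begin{proof}
Apply Theorem \ref{algebra-PBW} with $A=H$ and $B=K$.
\end{proof}

An inclusion $R\subset R'$ of graded Hopf algebras is a \emph{graded Hopf Ore extension of derivation type} if there is a homogeneous $z\in R'$ such that $[z,R]\subseteq R$ and $1,z,z^2,\ldots$ is a basis of $R'$ as a left $R$-module. In other words, $R'=R[z;\delta]$ for the derivation $\delta=[z,-]$ of $R$.

\begin{theorem}\label{Hopf-Ore}
Let $K$ be a graded Hopf subalgebra of $H$, and suppose that $\gkdim H=d<\infty$ and $\gkdim K=e$. Then there is a chain $K=H^0\subset H^1\subset\cdots\subset H^{d-e}=H$ of graded Hopf Ore extensions of derivation type.
\end{theorem}

\begin{proof}
Take the family of Theorem \ref{Hopf-PBW}. By (4) we may identify $\Gamma$ with $\{1,\ldots,d-e\}$. Put $H^0=K$ and $H^i=H^{\leq i}$ for $i\geq1$. These are graded Hopf subalgebras by (1), and $[z_i,H^{i-1}]\subseteq H^{i-1}$ by (2). The powers of $z_i$ span $H^i$ as a left $H^{i-1}$-module by \eqref{straighten}. It follows inductively that the ordered monomials in $z_1,\ldots,z_{i-1}$ span $H^{i-1}$ as a left $K$-module. So by (3) the powers of $z_i$ are independent over $H^{i-1}$, and $H^{d-e}=H$.
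\end{proof}

A subalgebra $A$ of $H$ is a \emph{left coideal subalgebra} if $\Delta(A)\subseteq H\otimes A$. PBW bases for pairs of such subalgebras are due to Zhou \cite[Theorem C]{Zh}, whose theorem is more general than the one below. In our setting they come from the argument already given.

\begin{proposition}\label{coideal}
Let $B\subseteq A$ be graded left coideal subalgebras of $H$. Then there is an ordered family $(z_\gamma)_{\gamma\in\Gamma}$ in $A$ such that $\rD(z_\gamma)\in H_+\otimes A^{<\gamma}_+$ for all $\gamma\in\Gamma$, and Parts {\rm(2)--(4)} of Theorem \ref{algebra-PBW} hold.
\end{proposition}

\begin{proof}
Repeat Section 2 with $H$ as the first tensor factor throughout. Thus a graded subspace $D\subseteq A$ containing $1$ is now called stable if $\Delta(D)\subseteq H\otimes D$, and \eqref{lower} reads $\rD(D_n)\subseteq H\otimes D_{<n}$. In Lemmas \ref{commutator} and \ref{derivation}, $C\otimes C$ becomes $H\otimes C$. In (a) and \eqref{admissible}, $A^{<\gamma}\otimes A^{<\gamma}$ becomes $H\otimes A^{<\gamma}$. Only one additional remark is needed. In Lemma \ref{derivation}, the map $\partial=(\id\otimes\varphi)\Delta|_E$ is at first a derivation from $E$ to $H$. Since it kills $C$ and sends $z$ to $1$, it maps $E$ into $E$.
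\end{proof}

Passing to the opposite coproduct gives the corresponding statement for right coideal subalgebras.

\end{document}
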